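\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.5cm,right=3.5cm,top=35mm,bottom=35mm]{geometry}

\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}

\title{The toral rank conjecture holds for level Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The toral rank conjecture predicts that the cohomology of a nilpotent Lie
algebra with $r$-dimensional centre has dimension at least $2^r$.

We prove this, in every nilpotency step, for positively graded Lie algebras
whose centre lies in a single degree. For other positively graded Lie algebras
we obtain weaker lower bounds. The general conjecture is not settled here.
\end{abstract}

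\maketitle

\subsection*{Introduction}
Let $\g$ be a finite-dimensional nilpotent Lie algebra over a field of
characteristic zero, with centre $\z$. Its total Betti number
\[ h(\g)=\sum_j \dim H^j(\g) \]
is rarely known exactly, and one would like to bound it from below in terms of
the structure of $\g$.

If $\g$ is defined over $\IQ$ then, by Nomizu's theorem \cite{nomizu}, $h(\g)$
is the total Betti number of a compact nilmanifold, on which a torus of
dimension $\dim\z$ acts freely. Halperin's toral rank conjecture \cite{halperin}
for almost free torus actions thus leads to the conjectural inequality
\begin{equation}\label{eq: trc}
 h(\g)\geq 2^{\dim \z}.
\end{equation}

Dixmier \cite{dixmier} had shown that $h(\g)\geq 2\dim\g$. Deninger and Singhof
\cite{DS} proved \eqref{eq: trc} for $2$-step nilpotent Lie algebras by computing
Euler characteristics weight by weight, and their estimate was sharpened by
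Tirao \cite{tirao}. Cairns and Jessup \cite{CJ} treated centres of small
dimension or codimension, and Pouseele and Tirao \cite{PT} split metabelian Lie
algebras. Ames, Cagliero and Cruz \cite{ACC} examined how far the method of
Deninger and Singhof reaches for graded Lie algebras of higher step.

More recent progress has come from commutative algebra. Walker \cite{walker}
established the analogous bound for resolutions of modules of finite length, and
VandeBogert \cite{vdb} proved it for complexes over regular local rings of
characteristic two. In characteristic zero, however, Iyengar and Walker \cite{IW}
found complexes for which it fails, so \eqref{eq: trc} cannot be deduced from a
general statement of that kind.

In this note we consider \emph{positively graded} Lie algebras,
\[ \g=\g_1\oplus\dots\oplus\g_c,\qquad [\g_k,\g_l]\subset \g_{k+l},\qquad
\g_c\neq 0, \]
which need not be generated by $\g_1$. The centre is a graded subspace
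containing $\g_c$. Borrowing a term from commutative algebra we call $\g$
\emph{level} if $\z$ lies in a single degree, that is, if $\z=\g_c$.

A homogeneous basis $z_1,\dots,z_r$ of $\z$ determines classes
$x_1,\dots,x_r\in H^2(\g/\z)$, the components of the class of the central
extension $\g\to\g/\z$. For a nilmanifold these are the characteristic classes
of the central torus bundle.

\begin{thm}
Let $\g$ be a non-abelian positively graded Lie algebra with centre $\z$ of
dimension $r$.
\begin{enumerate}
\item We have $h(\g)\geq 2^{\dim\g_c+1}$. In particular, the toral rank
conjecture holds if $\g$ is level, and more generally if $\dim \z/\g_c\leq 1$.
\item If $\z$ is contained in the sum of $m$ of the spaces $\g_k$ then
$h(\g)\geq e^{r/(2m)}$.
\item If $x_i^{N_i}=0$ in $H^*(\g/\z)$ for positive integers $N_1,\dots,N_r$ then
\[ h(\g)\geq \exp\Big(\frac 2\pi\sum_{i=1}^r \frac 1{N_i}\Big). \]
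\end{enumerate}
\end{thm}

None of these bounds depends on the nilpotency step or on $\dim\g/\z$. They fall
short of the full conjecture in two respects: we always need a grading, and (2)
and (3) do not reach $2^r$.

Our starting point is the polynomial of Deninger and Singhof. In step two it is
enough to evaluate it at $\sqrt{-1}$, where every factor has absolute value at
least one. For $c\geq 4$ the corresponding point $e^{\pi i/c}$ no longer has this
property, and we use integrality and averaging instead.

\subsection*{The level case}
We begin by showing that level Lie algebras are plentiful.

\begin{rem}\label{rem: level}
Let $F=\bigoplus_{k\geq1}F_k$ be the free Lie algebra on a finite-dimensional
vector space $F_1$ and let $U\subsetneq F_c$ be any subspace. Put $I_k=F_k$ for
$k>c$, put $I_c=U$, and define by descending induction
\[ I_k=\{a\in F_k\mid [F_1,a]\subset I_{k+1}\}\qquad (k<c). \]
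Since $F_1$ generates $F$, the sum $I=\bigoplus I_k$ is an ideal. An element of
$F_k$ with $k<c$ which is central modulo $I$ lies in $I_k$ by definition. Hence
$F/I$ is level of step $c$ with centre $F_c/U$. This is the Lie analogue of
Macaulay's inverse systems.
\end{rem}

Now let $\g$ be any positively graded Lie algebra and write $n_k=\dim\g_k$. We
give $\g_k^*$ the weight $k$. The differential of the Chevalley--Eilenberg
complex $\Lambda^*\g^*$ preserves the weight, so that
$H^j(\g)=\bigoplus_w H^j(\g)_w$. Computing the Euler characteristic of each
weight space on cochains we get, as in \cite{DS},
\begin{equation}\label{eq: P}
 P_\g(t):=\sum_{j,w}(-1)^j\dim H^j(\g)_w\, t^w=\prod_{k=1}^c(1-t^k)^{n_k}.
\end{equation}
The \emph{length} $L(P)$ of a polynomial $P$ is the sum of the absolute values of
its coefficients. By \eqref{eq: P} we have
\begin{equation}\label{eq: length}
 |P_\g(t)|\leq L(P_\g)\leq h(\g)\qquad\text{for } |t|=1.
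\end{equation}

Part (1) of the Theorem is the case $q=c$ of the next lemma: then $s=\dim\g_c$,
which is smaller than $\dim \g$ because $\g$ is not abelian.

\begin{lem}\label{lem: fold}
Let $q\geq1$ be an integer such that $\g_k=0$ whenever $2q$ divides $k$, and let
$s=\sum_{q\mid k}n_k$. Then $h(\g)\geq 2^s$. If $s<\dim\g$ then
$h(\g)\geq 2^{s+1}$.
\end{lem}
\begin{proof}
For $P\in\IZ[t]$ let $\overline P\in\IZ[t]$ be the remainder of $P$ on division by
$t^q+1$. It arises from $P$ by replacing each monomial $t^{aq+b}$, $0\leq b<q$, by
$(-1)^at^b$ and collecting terms. Consequently
\begin{equation}\label{eq: fold}
 L(\overline P)\leq L(P)\qquad\text{and}\qquad
 L(\overline P)\equiv P(1)\pmod 2.
\end{equation}

We split the product \eqref{eq: P} as
\[ P_\g(t)=Q(t)\prod_{q\mid k}(1-t^k)^{n_k},\qquad
   Q(t)=\prod_{q\nmid k}(1-t^k)^{n_k}. \]
If $q\mid k$ and $n_k\neq0$ then $k/q$ is odd by assumption, so
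$1-t^k\equiv 2$ modulo $t^q+1$. Therefore
\[ \overline{P_\g}=2^s\,\overline Q. \]

The number $\zeta=e^{\pi i/q}$ is a root of $t^q+1$, and $\zeta^k\neq1$ if
$q\nmid k$. Hence $\overline Q(\zeta)=Q(\zeta)\neq0$. Being a non-zero polynomial
with integer coefficients, $\overline Q$ has length at least one. Combining
\eqref{eq: length} and \eqref{eq: fold} we obtain
\[ h(\g)\geq L(P_\g)\geq L(\overline{P_\g})=2^sL(\overline Q)\geq 2^s. \]
If $s<\dim\g$ then the product defining $Q$ is not empty, so $Q(1)=0$. By
\eqref{eq: fold} the positive integer $L(\overline Q)$ is then even, which gives
the second claim.
\end{proof}

\begin{rem}
The grading can be replaced by a symmetry. Suppose that a complex nilpotent Lie
algebra $\g\neq0$ has an automorphism $\sigma$ of finite order $N$ which fixes no
non-zero vector and acts by $-1$ on $\z$. Then \eqref{eq: trc} holds for $\g$.

Indeed, $N$ is even, so every $a$ coprime to $N$ is odd, and the Lefschetz number
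of $\sigma^a$ on $H^*(\g)$ is
\[ \det(1-\sigma^a\mid \g)=2^{\dim\z}\,\delta_a,\qquad
   \delta_a=\det(1-\sigma^a\mid \g/\z). \]
The $\delta_a$ are the Galois conjugates of the non-zero algebraic integer
$\delta_1\in\IQ(e^{2\pi i/N})$, so $|\delta_a|\geq1$ for some $a$. On the other
hand, the Lefschetz number of an automorphism of finite order has absolute value
at most $h(\g)$.
\end{rem}

\subsection*{Centres in several degrees}
If the centre has components in different degrees then there is in general no
point of the unit circle at which all the corresponding factors of $P_\g$ equal
$2$. We therefore average over the circle. The expansion
\[ \log|1-e^{i\theta}|=-\sum_{l\geq1}\frac{\cos l\theta}{l}, \]
valid in $L^2$, gives together with \eqref{eq: P}
\begin{equation}\label{eq: fourier}
\begin{aligned}
 \frac1{2\pi}\int_0^{2\pi}\log|P_\g(e^{i\theta})|\,d\theta&=0,\\
 \frac1{2\pi}\int_0^{2\pi}\log|P_\g(e^{i\theta})|\cos k\theta\,d\theta
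   &=-\frac1{2k}\sum_{j\mid k}j\,n_j\qquad(k\geq1).
\end{aligned}
\end{equation}

Under the assumption of part (2) of the Theorem some $n_k$ is at least $r/m$, so
that part follows from our next estimate.

\begin{lem}
For every $k$ we have $h(\g)\geq e^{n_k/2}$.
\end{lem}
\begin{proof}
We integrate the logarithm of \eqref{eq: length} against the probability measure
$\frac1{2\pi}(1-\cos k\theta)\,d\theta$. By \eqref{eq: fourier} this yields
\[ \log h(\g)\geq \frac1{2k}\sum_{j\mid k}j\,n_j\geq\frac{n_k}2. \qedhere\]
\end{proof}

So far only the numbers $n_k$ have entered. To prove part (3) we use that
\eqref{eq: length} also holds for all graded central quotients of $\g$. Writing
$\log^+=\max(\log,0)$ we put
\[ \kappa(N)=\frac2\pi\int_0^{\pi/2}\log^+\frac1{N\sin u}\,du\qquad(N\geq1). \]
Since $\sin u\leq u$,
\[ \kappa(N)\geq\frac2\pi\int_0^{1/N}\log\frac1{Nu}\,du=\frac2{\pi N}, \]
and so the following lemma completes the proof of the Theorem.

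\begin{lem}\label{lem: nilpotent}
If $x_i^{N_i}=0$ for $i=1,\dots,r$ then
$\log h(\g)\geq\kappa(N_1)+\dots+\kappa(N_r)$.
\end{lem}
\begin{proof}
Let $c_i$ be the degree of $z_i$. For $S\subset\{1,\dots,r\}$ we denote by
$\g^S$ the quotient of $\g$ by the span of the $z_i$ with $i\in S$. It inherits a
positive grading and by \eqref{eq: P}
\begin{equation}\label{eq: factor}
 P_\g(t)=P_{\g^S}(t)\prod_{i\in S}(1-t^{c_i}).
\end{equation}

For $i\in S$ the map $\g^{S\setminus\{i\}}\to\g^S$ is a one-dimensional central
extension whose class is the pull-back of $x_i$ along $\g^S\to\g/\z$. Let $\mu$ be
multiplication by this class on $H^*(\g^S)$. The Gysin sequence shows that
\[ h(\g^{S\setminus\{i\}})=\dim\ker\mu+\dim\operatorname{coker}\mu
   =2\dim\ker\mu. \]
Since $\mu^{N_i}=0$, all Jordan blocks of $\mu$ have size at most $N_i$, and thus
$\dim\ker\mu\geq h(\g^S)/N_i$. Removing the elements of $S$ one at a time we find
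\[ h(\g^S)\leq h(\g)\prod_{i\in S}\frac{N_i}2. \]
Together with \eqref{eq: factor} and with \eqref{eq: length} for $\g^S$ this gives
\[ |P_\g(t)|\leq h(\g)\prod_{i\in S}\frac{N_i\,|1-t^{c_i}|}2
   \qquad\text{for }|t|=1. \]

This holds for every $S$, so for each $t$ we may take for $S$ the set of those
indices whose factor is smaller than one. Hence, for almost all $\theta$,
\[ \log|P_\g(e^{i\theta})|\leq\log h(\g)
   -\sum_{l=1}^r\log^+\frac1{N_l\,|\sin(c_l\theta/2)|}. \]
We now average over $\theta\in[0,2\pi]$. The left hand side has mean zero by
\eqref{eq: fourier}. Since $c_l$ is a non-zero integer, the $l$-th summand has
mean $\kappa(N_l)$, and the lemma follows.
\end{proof}

\begin{rem}
Lemma \ref{lem: nilpotent} is not restricted to nilmanifolds. Let $X\to B$ be a
principal $T^r$-bundle over a finite complex. Assume that $B$ has a commutative
cochain model $A$ with a second grading, by non-negative integer weights, which
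is preserved by the product and the differential. Assume also that the cohomology
of weight zero is $\IQ$ and that the characteristic classes $x_i$ are represented
by cocycles of positive weights $c_i$.

Then $A\otimes\Lambda(y_1,\dots,y_r)$ with $dy_i=x_i$ is a model of $X$, and the
proof applies to it, with the subalgebras $A\otimes\Lambda(y_i\mid i\notin S)$ in
place of the cochain algebras of the $\g^S$. The weighted Euler characteristic $P$
need no longer be a product of cyclotomic polynomials, but $P(0)=1$, so the mean
of $\log|P|$ over the unit circle is non-negative by Jensen's formula. Therefore
\[ \dim H^*(X,\IQ)\geq\exp\Big(\frac2\pi\sum_{i=1}^r\frac1{N_i}\Big) \]
whenever $x_i^{N_i}=0$ in $H^*(B,\IQ)$, whatever the dimension of $X$.
\end{rem}

\end{document}
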